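\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{algorithm}[proposition]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\Y}{\mathbb Y}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Sol}{\mathcal S}
\newcommand{\NC}{\mathcal N_C}
\newcommand{\ND}{\mathcal N_D^{\textup{lim}}}
\newcommand{\NR}{\widehat{\mathcal N}_D}
\newcommand{\gL}{\nabla_w\mathcal L}
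\newcommand{\bw}{\bar w}
\newcommand{\PL}{P\L{}CQ}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}

\title{An Augmented Lagrangian Method for Strongly and Bouligand Stationary
Points of Problems with Geometric Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract.}
We study smooth optimization problems with nonlinear constraints and an
additional closed, possibly nonconvex constraint set which is accessed by
projections. The augmented Lagrangian method of Jia, Kanzow, Mehlitz, and
Wachsmuth finds Mordukhovich-stationary points of such problems, and these may
admit feasible descent directions. We add a probing step which takes a projected
step and then restores the nonlinear constraints along a homotopy. The original
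convergence theorem remains valid. Under a Polyak--\L{}ojasiewicz constraint
qualification, feasible accumulation points are, in addition, strongly
stationary whenever their multiplier is unique, and a single probing direction
suffices for this. Further directions yield Bouligand stationarity without
uniqueness. For complementarity and cardinality constraints these directions
may be taken sparse, whereas for general sets an exponential search is shown to
be unavoidable. The convergence theorem holds for arbitrary closed sets,
continuously differentiable data, and inexact subproblem solutions.

\medskip\noindent\textbf{Keywords.}
Augmented Lagrangian Method, Bouligand Stationarity, Cardinality Constraints,
Complementarity Constraints, Rank Constraints, Strong Stationarity

\medskip\noindent\textbf{AMS subject classifications.}
49J53, 65K10, 90C22, 90C30, 90C33
\par}

\section{Introduction}\label{Sec:Intro}

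Let $\W$ and $\Y$ be Euclidean spaces. Our subject is the problem
\begin{equation}\label{P}\tag{P}
  \min_w\ f(w)\quad\text{s.t.}\quad G(w)\in C,\ w\in D
\end{equation}
with continuously differentiable functions $f\colon\W\to\R$ and
$G\colon\W\to\Y$, a nonempty closed convex set $C\subset\Y$, and a nonempty
closed set $D\subset\W$. We think of $D$ as nonconvex but easy to project onto,
as in mathematical programs with complementarity constraints (MPCCs) or in
problems with cardinality or rank constraints. Throughout, $f$ is bounded from
below on $D$. This can always be arranged by passing to $\exp\circ f$, which has
the same stationary points.

Extending work of Guo and Deng \cite{GD} on MPCCs, Jia, Kanzow, Mehlitz, and
Wachsmuth \cite{JKMW} proposed a safeguarded augmented Lagrangian method which
penalizes $G(w)\in C$ and retains $w\in D$. Their main result
\cite[Theorem~4.3, Corollary~4.4]{JKMW} says that feasible accumulation points
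are asymptotically Mordukhovich-stationary (AM-stationary), and hence
M-stationary under AM-regularity. Later methods for this class of problems
reach the same kind of points \cite{DJKM,JLSS,KL}. However, an M-stationary
point may possess feasible directions of first-order descent. These are excluded
by Bouligand (B-) stationarity and, a fortiori, by strong (S-) stationarity.

B-stationarity has so far been obtained in special situations. If the constraint
$G(w)\in C$ is absent, Olikier and Waldspurger \cite{OW} showed that the
projected gradient method accumulates at B-stationary points for every closed
set $D$. This property of the subproblem solver can be lost in the outer limit
when the penalty parameters diverge, see Example~\ref{Ex:Fail}. For MPCCs,
Nurkanovi\'c and Leyffer \cite{NL} compute and certify B-stationary points
under MPCC-MFCQ by solving linear programs with complementarity constraints.
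Hu et al.\ \cite{HLZZ} treat linear and quadratic MPCCs by sampling branches.
Closest to our work is the recent paper of Birgin and Mart\'inez \cite{BM}.
There, $D$ is a bounded box with partitioned cardinality constraints (which
include complementarity), the other constraints are equations and inequalities,
and derivatives are Lipschitz continuous. They combine an augmented Lagrangian
method with swaps of coordinates followed by a Newton restoration, and prove
S-stationarity under a linear independence condition. They also show that a
Mangasarian--Fromovitz condition does not suffice for their method.

We know of no such result for the general problem \eqref{P}, and this paper
provides one. Before a subproblem solution is accepted, we \emph{probe} it along
some test vectors. A probe uses only projections and the subproblem solver of
\cite{JKMW}. The resulting method is an instance of the one in \cite{JKMW}, so
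its guarantees are retained. In addition, let $\bw$ be a feasible accumulation
point satisfying a Polyak--\L{}ojasiewicz constraint qualification (\PL), which
is weaker than the generalized Mangasarian--Fromovitz condition and automatic
for affine $G$ and polyhedral sets. We prove the following.
\begin{enumerate}[(i)]
\item For arbitrary $D$, one test vector suffices for S-stationarity of $\bw$
  if the multiplier at $\bw$ is unique (Corollary~\ref{Cor:S}). This extends
  the guarantee of \cite{BM} to all problems \eqref{P}, under weaker
  assumptions.
\item If $D$ is a finite union of boxes, sparse test vectors give
  B-stationarity without uniqueness (Proposition~\ref{Prop:Box}). This covers
  the Mangasarian--Fromovitz case in which the method of \cite{BM} fails. The
  number of test vectors is polynomial in $\dim\W$ when the dimension of the
  multiplier set is bounded.
\item For arbitrary $D$, a dense sequence of test vectors gives B-stationarity
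  (Corollary~\ref{Cor:B}). No deterministic method based on projections avoids
  an exponential search in this generality (Proposition~\ref{Prop:Lower}).
\end{enumerate}

Two ingredients have direct predecessors. That projected gradient steps detect
irregular normals is the observation behind \cite{OW}, and restoring the
constraints before comparing augmented Lagrangian values is the idea of
\cite{BM}. The new ingredient is a restoration procedure which needs neither
coordinates nor a rank condition, and whose first-order cost is bounded in terms
of M-stationarity multipliers. It can be seen as a constructive counterpart of
the multiplier estimates for optimal value functions in \cite{GDu}.

Section~\ref{Sec:Prelims} collects the concepts we need, and
Section~\ref{Sec:Probe} describes the probe. The method and its convergence
theorem follow in Section~\ref{Sec:ALM}. Particular sets $D$ are discussed in
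Section~\ref{Sec:Real}, and the limits of the theory in
Section~\ref{Sec:Examples}. Section~\ref{Sec:Final} concludes.

Notation. We write $A^*$ for the adjoint of a linear operator, $\cl$ for the
closure, $\norm{q}_0$ for the number of nonzero entries of $q\in\R^n$, and
$\to_K$ for convergence along an index set $K$. The feasible set of \eqref{P}
is $\F$, its Lagrangian is $\mathcal L(w,\lambda):=f(w)+\ip{\lambda}{G(w)}$,
and $\sup\varnothing:=-\infty$.

\section{Preliminaries}\label{Sec:Prelims}

\subsection{Tools from Variational Analysis}

The facts in this subsection are standard, see \cite{RW}. Let $P_C$ and $d_C$
be the projection onto $C$ and the distance to $C$. The mapping
$y\mapsto y-P_C(y)$ is nonexpansive, it is the gradient of $\frac12d_C^2$, and
$y-P_C(y)\in\NC(P_C(y))$, where $\NC$ is the normal cone of convex analysis.
The set-valued projection onto a nonempty closed set $A$ is denoted by $\Pi_A$.

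For $\bw\in D$, the tangent cone $\T_D(\bw)$ consists of all limits of
$(w^l-\bw)/t_l$ with $w^l\in D$ and $t_l\downarrow0$. Its polar is the regular
normal cone $\NR(\bw)$. The limiting normal cone $\ND(\bw)$ consists of all
limits of vectors $\xi^l\in\NR(w^l)$ with $D\ni w^l\to\bw$. The mappings $\ND$,
$\NC$, and $\Pi_A$ have closed graphs. If $T$ is a closed cone and
$d\in\Pi_T(q)$, then comparing $d$ with the projections of $q$ onto the rays of
$T$ gives
\begin{equation}\label{Eq:Cone}
  \ip{q}{d}=\norm d^2,\qquad \ip qh\le\norm d\,\norm h\quad\forall h\in T.
\end{equation}

\subsection{Stationarity and Qualification Conditions}

\begin{definition}
For $\bw\in\F$, let
\[
  \Lambda(\bw):=\{\lambda\in\NC(G(\bw))\mid-\gL(\bw,\lambda)\in\ND(\bw)\}.
\]
The point $\bw$ is called
\begin{enumerate}[(a)]
\item \emph{M-stationary} if $\Lambda(\bw)\ne\varnothing$;
\item \emph{S-stationary} if $-\gL(\bw,\lambda)\in\NR(\bw)$ for some
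  $\lambda\in\NC(G(\bw))$;
\item \emph{B-stationary} if $\ip{\nabla f(\bw)}d\ge0$ for all
  $d\in\T_\F(\bw)$.
\end{enumerate}
\end{definition}

The set $\Lambda(\bw)$ is closed. We will verify B-stationarity through the
condition
\begin{equation}\label{Eq:Dir}
  \forall d\in\T_D(\bw)\ \ \exists\mu\in\Lambda(\bw):\qquad
  \ip{\gL(\bw,\mu)}d\ge0,
\end{equation}
which holds at every S-stationary point. It yields $\ip{\nabla f(\bw)}d\ge0$
for all $d\in\T_D(\bw)$ with $G'(\bw)d\in\T_C(G(\bw))$, because then
$\ip\mu{G'(\bw)d}\le0$. These directions include $\T_\F(\bw)$, so
\eqref{Eq:Dir} implies B-stationarity. Multipliers depending on a direction
also occur in Gfrerer's extended M-stationarity \cite{Gf}.

Following \cite{Me,JKMW}, put $\mathcal M(w,z):=G'(w)^*\NC(G(w)-z)+\ND(w)$, and
let $\mathcal M_\infty(\bw)$ be the outer limit of $\mathcal M(w,z)$ as
$(w,z)\to(\bw,0)$. A point $\bw\in\F$ is \emph{AM-stationary} if
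$-\nabla f(\bw)\in\mathcal M_\infty(\bw)$, and \emph{AM-regular} if
$\mathcal M_\infty(\bw)\subset\mathcal M(\bw,0)$. Together, these properties
imply M-stationarity. The generalized Mangasarian--Fromovitz constraint
qualification (GMFCQ) reads
\[
  \lambda\in\NC(G(\bw)),\quad-G'(\bw)^*\lambda\in\ND(\bw)
  \quad\Longrightarrow\quad\lambda=0.
\]
We call $\bw$ \emph{nondegenerate} if even
\begin{equation}\label{Eq:ND}
  \lambda\in\Span\NC(G(\bw)),\quad G'(\bw)^*\lambda\in\Span\ND(\bw)
  \quad\Longrightarrow\quad\lambda=0.
\end{equation}
In this case $\Lambda(\bw)$ has at most one element. Our analysis rests on the
following weaker condition.

\begin{definition}
A point $\bw\in\F$ satisfies \emph{\PL} with constant $\nu>0$ if
\begin{equation}\label{Eq:PL}
  \norm z\le\nu\dist\bigl(0,G'(w)^*z+\ND(w)\bigr),\qquad z:=G(w)-P_C(G(w)),
\end{equation}
holds for all $w\in D$ near $\bw$.
\end{definition}

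Since $\ND(w)$ is a cone, \eqref{Eq:PL} then also holds for all nonnegative
multiples of $z$. For nonlinear programs with $D=\W$, this is the condition of
Andreani et al.\ \cite{AHPS}, see also \cite{KK}. A version with the normal cone
to a convex set appears in \cite{SEALC}. The next lemma follows familiar lines,
cf.\ \cite{AHPS}.

\begin{lemma}\label{Lem:PL}
Each of the following conditions implies \PL{} at $\bw\in\F$.
\begin{enumerate}[(a)]
\item GMFCQ holds at $\bw$.
\item $D$ is a finite union of closed convex sets $D_i$, and there is $c>0$ such
  that $\dist(w,\F\cap D_i)\le c\,d_C(G(w))$ for all $i$ with $\bw\in D_i$ and
  all $w\in D_i$ near $\bw$.
\item $G$ is affine, $C$ is a polyhedron, and $D$ is a finite union of
  polyhedra.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If \PL{} fails, there are $D\ni w^l\to\bw$, associated vectors $z^l\ne0$,
and $\xi^l\in\ND(w^l)$ with $(G'(w^l)^*z^l+\xi^l)/\norm{z^l}\to0$. Every
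accumulation point of $z^l/\norm{z^l}$ violates GMFCQ.

(b) Let $w\in D$ be close to $\bw$ and $\xi\in\ND(w)$. A regular normal to $D$
is normal to each piece containing its base point. Taking limits, we get
$w\in D_i$ and $\xi\in\mathcal N_{D_i}(w)$ for some $i$, and $\bw\in D_i$ since
$w$ is close to $\bw$. Pick $x\in\Pi_{\F\cap D_i}(w)$, so that
$\norm{w-x}\le c\norm z$. By continuity of $G'$, we may assume
$\norm{G(w)-G(x)-G'(w)(w-x)}\le\norm z/2$. Convexity gives $\ip\xi{w-x}\ge0$
and $\ip z{G(w)-G(x)}\ge\norm z^2$. Hence
\[
  \tfrac12\norm z^2\le\ip{G'(w)^*z+\xi}{w-x}\le c\,\norm z\,\norm{G'(w)^*z+\xi},
\]
which is \eqref{Eq:PL} with $\nu=2c$.

(c) This follows from (b) and Hoffman's error bound.
\end{proof}

All test problems in \cite[Section~6]{JKMW} with nonconvex $D$ satisfy (a) or
(c).

\section{A Probing Procedure for Nonconvex Sets}\label{Sec:Probe}

We first specify what is required from the subproblem solver. For a
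continuously differentiable function $\varphi\colon\W\to\R$, a starting point
$x\in D$, and $\varepsilon>0$, let
\[
  \Sol(\varphi,x,\varepsilon):=\bigl\{x^+\in D\bigm|
  \varphi(x^+)\le\varphi(x)+\varepsilon,\
  \dist\bigl(0,\nabla\varphi(x^+)+\ND(x^+)\bigr)\le\varepsilon\bigr\}.
\]
By Ekeland's principle, this set is nonempty if $\varphi$ is bounded from below
on $D$. If $\{w\in D\mid\varphi(w)\le\varphi(x)\}$ is bounded, the spectral
gradient method \cite[Algorithm~3.1]{JKMW} finds an element in finitely many
steps. Indeed, its iterates stay in this sublevel set. By
\cite[Propositions~3.1--3.3]{JKMW}, either their stationarity residuals tend to
zero along a subsequence, or some line search is infinite and its trial points
converge to the current iterate with residuals tending to zero. Boundedness of
the sublevel sets is automatic for the subproblems of this section. For those of
Section~\ref{Sec:ALM}, it holds whenever $f$ has bounded sublevel sets on $D$.

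To motivate the probe, suppose that a projected step of length $t$ leads from
$w$ to a better part of $D$. The possible gain is of order $t$. But $G$ changes
by a vector $p$ of the same order, so a large penalty parameter forces
rejection. We therefore replace $C$ by $C+p$ and withdraw this shift in $N$
equal portions, reoptimizing each time. The price of a portion is determined by
the current multiplier. A proximal term ensures that either this multiplier
almost belongs to $\Lambda(\bw)$, or the reoptimization gains more than the
portion costs.

As a penalty function, we use the smoothed distance
\[
  \psi_\sigma(y):=\sqrt{d_C^2(y)+\sigma^2},\qquad
  \nabla\psi_\sigma(y)=\frac{y-P_C(y)}{\psi_\sigma(y)},\qquad\sigma>0.
\]
It satisfies $0\le\psi_\sigma\le d_C+\sigma$ and $\norm{\nabla\psi_\sigma}\le1$.
From $d_C(y+h)\le\norm{y-P_C(y)+h}$ and the concavity of the square root, we
also get
\begin{equation}\label{Eq:Smooth}
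  \psi_\sigma(y+h)\le\psi_\sigma(y)+\ip{\nabla\psi_\sigma(y)}h
  +\frac{\norm h^2}{2\sigma}.
\end{equation}

\begin{algorithm}[Probe]\label{Alg:Probe}
The input consists of $w\in D$, a test vector $q\in\W$, positive integers $r$
and $N$, and a tolerance $\tau>0$.
\begin{enumerate}[1.]
\item Set $t:=N^{-2}$, $\sigma:=N^{-5/2}$, and $\varepsilon:=N^{-4}$. Choose
  $x^0\in\Pi_D(w+tq)$, put $p:=G(x^0)-G(w)$, and define
  \[
    \Phi_j(x):=f(x)+r\,\psi_\sigma\bigl(G(x)-(1-j/N)\,p\bigr),
    \qquad j=0,\dots,N.
  \]
\item For $j=0,\dots,N-1$, compute
  $x^{j+1}\in\Sol\bigl(\Phi_j+\frac1{2t}\norm{\cdot-x^j}^2,x^j,\varepsilon\bigr)$.
\item With $\sigma':=\min(\sigma,\tau)$ and $\gamma:=N^{1/4}$, return
  \[
    v\in\Sol\bigl(f+r\,\psi_{\sigma'}\circ G+\tfrac\gamma2\norm{\cdot-x^N}^2,
    x^N,\varepsilon\bigr).
  \]
\end{enumerate}
\end{algorithm}

The next result is the key estimate. It is uniform in $\tau$, and this will make
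our analysis independent of the growth of the penalty parameters. The proof is
given in Appendix~\ref{Sec:Proofs}.

\begin{proposition}\label{Prop:Probe}
Let $\bw\in\F$ satisfy \PL{} with constant $\nu$, and fix an integer
$r>5\nu\norm{\nabla f(\bw)}$. Consider a sequence of calls of
Algorithm~\ref{Alg:Probe} with this $r$, with $N\to\infty$, and with arbitrary
tolerances $\tau>0$. Assume that, along this sequence,
\[
  w=\bw+o(t)\qquad\text{and}\qquad x^0=\bw+td+o(t)
\]
for some $d\in\W$. Then $d_C(G(v))\le\tau$ in all but finitely many calls, and
\begin{equation}\label{Eq:Probe}
  \limsup\frac{f(v)-f(\bw)}t\le
  \sup\bigl\{\ip{\gL(\bw,\mu)}d\bigm|\mu\in\Lambda(\bw),\ \norm\mu\le r\bigr\}.
\end{equation}
\end{proposition}

\section{An Augmented Lagrangian Approach with Probing}\label{Sec:ALM}

\subsection{Statement of the Algorithm}

For $\rho>0$ and $u\in\Y$, put $z_\rho(w,u):=G(w)-P_C(G(w)+u/\rho)$ and
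\begin{equation}\label{Eq:AL}
\begin{aligned}
  \mathcal L_\rho(w,u)
  &:=f(w)+\frac\rho2d_C^2\Bigl(G(w)+\frac u\rho\Bigr)-\frac{\norm u^2}{2\rho}\\
  &\phantom{:}=f(w)+\ip u{z_\rho(w,u)}+\frac\rho2\norm{z_\rho(w,u)}^2.
\end{aligned}
\end{equation}
Up to a term independent of $w$, this is the augmented Lagrangian of
\cite{JKMW}. Its gradient with respect to $w$ is $\gL(w,u+\rho z_\rho(w,u))$.

\begin{algorithm}[Safeguarded Augmented Lagrangian Method with Probing]
\label{Alg:ALM}
Choose $\rho_0>0$, $\beta>1$, $\eta\in(0,1)$, $w^0\in D$, a nonempty bounded set
$U\subset\Y$, positive numbers $\varepsilon_k\to0$, positive integers
$m_k\uparrow\infty$, and finite, possibly empty sets
$Q_0\subset Q_1\subset\dots\subset\W$. For $k=0,1,\dots$, do the following.
\begin{enumerate}[1.]
\item Choose $u^k\in U$. Set $\varphi_k:=\mathcal L_{\rho_k}(\cdot,u^k)$ and
  $v:=w^k$.
\item Compute $w\in\Sol(\varphi_k,v,\varepsilon_k)$. Set
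  $z:=z_{\rho_k}(w,u^k)$ and $\lambda:=u^k+\rho_kz$.
\item For all $q\in\{-\gL(w,\lambda)\}\cup Q_k$ and $r,N\in\{1,\dots,m_k\}$, let
  $v$ be the output of Algorithm~\ref{Alg:Probe} with input
  $(w,q,r,N,\varepsilon_k/\rho_k)$. As soon as
  $\varphi_k(v)\le\varphi_k(w)-2\varepsilon_k$, return to Step~2.
\item Set $(w^{k+1},z^{k+1},\lambda^{k+1}):=(w,z,\lambda)$. If $k=0$ or
  $\norm{z^{k+1}}\le\eta\norm{z^k}$, set $\rho_{k+1}:=\rho_k$. Otherwise, set
  $\rho_{k+1}:=\beta\rho_k$.
\end{enumerate}
\end{algorithm}

Each return to Step~2 lowers $\varphi_k(w)$ by at least $\varepsilon_k$. Since
$\varphi_k$ is bounded from below on $D$, every iteration is finite. One pass
through Step~3 calls the subproblem solver at most $(1+|Q_k|)\,m_k^2(m_k+1)$
times, and $m_k$ may grow arbitrarily slowly. No constant of the problem has to
be known. We write $Q:=\bigcup_kQ_k$. The basic version of the method is the one
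with $Q=\varnothing$.

Step~3 merely selects among the approximately M-stationary points of the
subproblem. Hence Algorithm~\ref{Alg:ALM} is an instance of
\cite[Algorithm~4.1]{JKMW}, and the results on feasibility of accumulation
points in \cite[Section~4.2]{JKMW} apply to it.

\subsection{Convergence}

We come to the main result. Part~(a) is \cite[Theorem~4.3,
Corollary~4.4]{JKMW}, and part~(b) carries an argument of \cite{AHPS,KK} over
to \eqref{P}. The new assertion is part~(c).

\begin{theorem}\label{Thm:Main}
Let $\{w^k\}$ and $\{\lambda^k\}$ be generated by Algorithm~\ref{Alg:ALM}, and
let $w^{k+1}\to_K\bw\in\F$.
\begin{enumerate}[(a)]
\item The point $\bw$ is AM-stationary, and M-stationary if it is AM-regular.
\end{enumerate}
Assume in addition that \PL{} holds at $\bw$ with constant $\nu$, and fix an
integer $r>5\nu\norm{\nabla f(\bw)}$.
\begin{enumerate}[(a),start=2]
\item The sequence $\{\lambda^{k+1}\}_K$ is bounded, and its accumulation points
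  belong to $\Lambda(\bw)$.
\item Let $q=-\gL(\bw,\bar\lambda)$ for an accumulation point $\bar\lambda$ of
  $\{\lambda^{k+1}\}_K$, or let $q\in\cl Q$. Then there are
  $d\in\Pi_{\T_D(\bw)}(q)$ and $\mu\in\Lambda(\bw)$ with $\norm\mu\le r$ and
  \begin{equation}\label{Eq:Sign}
    \ip{\gL(\bw,\mu)}d\ge0.
  \end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Step~2,
\begin{equation}\label{Eq:Iter}
\begin{gathered}
  \dist\bigl(0,\gL(w^{k+1},\lambda^{k+1})+\ND(w^{k+1})\bigr)\le\varepsilon_k,\\
  \lambda^{k+1}\in\NC\bigl(G(w^{k+1})-z^{k+1}\bigr).
\end{gathered}
\end{equation}
It therefore suffices to show $z^{k+1}\to_K0$. If $\{\rho_k\}$ is bounded, this
follows from Step~4. Otherwise $u^k/\rho_k\to0$, and it follows from
$G(\bw)\in C$.

(b) Put $\tilde\lambda^k:=\rho_k[G(w^{k+1})-P_C(G(w^{k+1}))]$. Since
$y\mapsto y-P_C(y)$ is nonexpansive,
$\norm{\lambda^{k+1}-\tilde\lambda^k}\le\norm{u^k}$. For large $k\in K$, the
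inequalities \eqref{Eq:PL} and \eqref{Eq:Iter} thus give
\[
  \norm{\tilde\lambda^k}\le\nu\bigl(\varepsilon_k+\norm{\nabla f(w^{k+1})}
  +\norm{G'(w^{k+1})}\,\norm{u^k}\bigr).
\]
So $\{\lambda^{k+1}\}_K$ is bounded, and we can pass to the limit in
\eqref{Eq:Iter}.

(c) We first record what the rejection of a probe means. Let $v$ be an output
obtained in the last pass through Step~3 of iteration $k$, and suppose that
$d_C(G(v))\le\varepsilon_k/\rho_k$. The two expressions in \eqref{Eq:AL} yield
\[
  \varphi_k(v)\le f(v)+\frac{\varepsilon_k\norm{u^k}+\varepsilon_k^2/2}{\rho_0},
  \qquad
  \varphi_k(w^{k+1})\ge f(w^{k+1})-\norm{u^k}\,\norm{z^{k+1}}.
\]
Since $\varphi_k(v)>\varphi_k(w^{k+1})-2\varepsilon_k$, we obtain
\begin{equation}\label{Eq:Reject}
  f(v)\ge f(\bw)-\omega_k
\end{equation}
with numbers $\omega_k\ge0$ which do not depend on $v$ and satisfy
$\omega_k\to_K0$.

If $q=-\gL(\bw,\bar\lambda)$, shrink $K$ so that
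$\lambda^{k+1}\to_K\bar\lambda$, and put $q^k:=-\gL(w^{k+1},\lambda^{k+1})$. If
$q\in Q$, put $q^k:=q$. In both cases, $q^k\to_Kq$, and $q^k$ is a test vector
in the last pass of iteration $k$ for all large $k\in K$.

Write $T:=\T_D(\bw)$ and pick $d^*\in\Pi_T(q)$. There are $s_l\downarrow0$ and
$d^l\to d^*$ with $\bw+s_ld^l\in D$. Let $N_l:=\lceil s_l^{-1/2}\rceil$ and
$t_l:=N_l^{-2}$, so that $s_l/t_l\to1$. For each $l\ge1$, choose $k=k_l\in K$
with $k\ge l$ so large that $q^k$ is tested and
\[
  m_k\ge\max(r,N_l),\qquad\norm{w^{k+1}-\bw}+\omega_k\le t_l/l.
\]
The last pass of this iteration contains a probe with input
$(w^{k+1},q^k,r,N_l,\varepsilon_k/\rho_k)$. Let $x^{0,l}$ be its initial point
and $v^l$ its output. As $x^{0,l}$ is a projection onto $D$,
\[
  \norm{x^{0,l}-w^{k+1}-t_lq^k}\le\norm{\bw+s_ld^l-w^{k+1}-t_lq^k}.
\]
Division by $t_l$ gives
\[
  \limsup_{l\to\infty}\Bigl\lVert\frac{x^{0,l}-\bw}{t_l}-q\Bigr\rVert
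  \le\norm{d^*-q}=\dist(q,T).
\]
Along a subsequence, $(x^{0,l}-\bw)/t_l$ therefore converges to some $d$. We
have $d\in T$ by definition of the tangent cone, so $d\in\Pi_T(q)$.

Proposition~\ref{Prop:Probe} applies to this subsequence of probes. By its first
assertion, \eqref{Eq:Reject} holds for $v^l$ with large $l$, whence
$f(v^l)\ge f(\bw)-t_l/l$. Consequently, the supremum in \eqref{Eq:Probe} is
nonnegative. The compact set over which it is taken is thus nonempty, and a
maximizer $\mu$ satisfies \eqref{Eq:Sign}.

Finally, approximate $q\in\cl Q$ by elements of $Q$. The associated pairs
$(d,\mu)$ are bounded, and each of their accumulation points has the required
properties for $q$.
\end{proof}

We first apply the theorem to the test vector which the method generates by
itself. Let
\[
  E(\bw):=\Span\bigcup_{\xi\in\ND(\bw)}\Pi_{\T_D(\bw)}(\xi).
\]
By \eqref{Eq:Cone}, this subspace is trivial if and only if
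$\ND(\bw)=\NR(\bw)$. It collects the directions in which $D$ is irregular.

\begin{corollary}\label{Cor:S}
Let $\bw$ be a feasible accumulation point of Algorithm~\ref{Alg:ALM}, where
$Q=\varnothing$ is allowed. Assume that \PL{} holds at $\bw$ and that
\begin{equation}\label{Eq:U}
  G'(\bw)^*(\mu-\mu')\perp E(\bw)\qquad\forall\mu,\mu'\in\Lambda(\bw).
\end{equation}
Then $\bw$ is S-stationary, and every $\bar\lambda$ as in
Theorem~\ref{Thm:Main}(c) is a corresponding multiplier. In particular, all
nondegenerate feasible accumulation points are S-stationary.
\end{corollary}

\begin{proof}
Let $q:=-\gL(\bw,\bar\lambda)\in\ND(\bw)$, and take $d$ and $\mu$ from
Theorem~\ref{Thm:Main}(c). Then $d\in E(\bw)$, and \eqref{Eq:Cone},
\eqref{Eq:Sign}, and \eqref{Eq:U} give
\[
  \norm d^2=\ip qd\le\ip{q+\gL(\bw,\mu)}d=\ip{G'(\bw)^*(\mu-\bar\lambda)}d=0.
\]
Now \eqref{Eq:Cone} shows $q\in\NR(\bw)$. At a nondegenerate point, \PL{} holds
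by Lemma~\ref{Lem:PL}(a), and \eqref{Eq:U} holds by uniqueness of the
multiplier.
\end{proof}

Condition \eqref{Eq:U} can be traded for additional test vectors.

\begin{corollary}\label{Cor:B}
If $Q$ is dense in $\W$, then every feasible accumulation point of
Algorithm~\ref{Alg:ALM} at which \PL{} holds satisfies \eqref{Eq:Dir} and is
B-stationary.
\end{corollary}

\begin{proof}
For $d\in\T_D(\bw)$, apply Theorem~\ref{Thm:Main}(c) with $q:=d$ and note that
$\Pi_{\T_D(\bw)}(d)=\{d\}$.
\end{proof}

The sets $Q_k$ may be fixed in advance and may grow arbitrarily slowly. Their
resolution is not tied to $\rho_k$ or $\varepsilon_k$.

\section{Realizations}\label{Sec:Real}

Projections onto the sets of the first two subsections are described in
\cite[Section~5]{JKMW}. We concentrate on the resulting guarantees.

\subsection{The Disjunctive and Sparsity-Constrained Case}

Let $\W=\R^n$, and let $D$ be a finite union of boxes, that is, of products of
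closed intervals. After the introduction of slack variables, this covers
complementarity, switching, and vanishing constraints. It also covers
cardinality constraints with bounds.

For MPCCs, \eqref{Eq:ND} follows from MPCC-LICQ. It also follows from the linear
independence condition of \cite{BM}. That condition asks the Jacobian of the
equality constraints with respect to the free variables to have full row rank,
and limiting normals to $D$ vanish in these variables. Corollary~\ref{Cor:S}
requires less. If $D$ is the product of a box and complementarity pairs, then
$E(\bw)$ lies in the span of the biactive coordinates, because all other factors
are locally convex. So \eqref{Eq:U} holds as soon as the biactive multipliers
are unique, in the spirit of Ye's partial linear independence condition
\cite{Ye}. If uniqueness fails, sparse test vectors suffice.

\begin{proposition}\label{Prop:Box}
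Let $D$ be a finite union of boxes, and let $\bw$ be a feasible accumulation
point of Algorithm~\ref{Alg:ALM} at which \PL{} holds. Suppose that the affine
hull of $\Lambda(\bw)$ has dimension at most $s$ and that $\cl Q$ contains all
$q\in\R^n$ with $\norm q_0\le s+1$. Then $\bw$ satisfies \eqref{Eq:Dir} and is
B-stationary.
\end{proposition}

\begin{proof}
The subspace $Z:=\Span\{\gL(\bw,\mu)\mid\mu\in\Lambda(\bw)\}$ has dimension at
most $s+1$. Let $P_Z$ be the orthogonal projection onto $Z$, let
$e_1,\dots,e_n$ be the unit vectors, and take $d\in\T_D(\bw)$. We have
$P_Zd=\sum_iP_Z(d_ie_i)$. By Carath\'eodory's theorem for cones, there are
$\alpha_i\ge0$, at most $s+1$ of them nonzero, such that
$q:=\sum_i\alpha_id_ie_i$ satisfies $P_Zq=P_Zd$. The cone $\T_D(\bw)$ is a union
of products of the sets $\{0\}$, $\R_+$, $\R_-$, and $\R$, so it contains $q$.
As $q\in\cl Q$, Theorem~\ref{Thm:Main}(c) yields $\mu\in\Lambda(\bw)$ with
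$0\le\ip{\gL(\bw,\mu)}q=\ip{\gL(\bw,\mu)}d$.
\end{proof}

For instance, let $Q_k$ consist of all vectors with at most $s+1$ nonzero
entries, taken from the first $m_k$ terms of an enumeration of the rationals.
Then $|Q_k|\le(1+nm_k)^{s+1}$, regardless of the number of boxes, and
$s:=\dim\Y$ is always admissible. By Lemma~\ref{Lem:PL}, the proposition applies
under MPCC-MFCQ, and even under an error bound on each branch.

The cardinality-constrained portfolio problem of \cite[Section~6.2]{JKMW} has
two penalized constraints, both affine. Test vectors with three nonzero entries
therefore make every feasible accumulation point B-stationary, with no further
assumption. Such a point is a local minimizer, since the objective is convex and
$\F$ is a finite union of closed convex sets.

\subsection{The Low-Rank Semidefinite Case}

Let $\W$ be the space of symmetric $n\times n$ matrices, and let
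\[
  D:=\{W\succeq0\mid\rank W\le\kappa\},\qquad
  G(W):=(\ip{A_i}W)_{i=1}^m,\qquad C:=\{b\}
\]
with $A_1,\dots,A_m\in\W$ and $b\in\R^m$.

\begin{proposition}\label{Prop:Rank}
Let $\bar W$ be a feasible accumulation point of Algorithm~\ref{Alg:ALM}, where
$Q=\varnothing$ is allowed, such that $A_1\bar W,\dots,A_m\bar W$ are linearly
independent. Then $\bar W$ is S-stationary. If, moreover, $f$ is convex and
$\rank\bar W<\kappa$, then $\bar W$ minimizes $f$ globally on
$\{W\succeq0\mid G(W)=b\}$.
\end{proposition}

\begin{proof}
Let $Y\in\NR(W)$. For each $B\in\R^{n\times n}$, the curve
$\R\ni s\mapsto(I+sB)W(I+sB)^\top$ lies in $D$. Thus
$0=\ip Y{BW+WB^\top}=2\ip{YW}B$, and so $YW=0$. Taking limits, we get
$Y\bar W=0$ for all $Y\in\Span\ND(\bar W)$. Hence \eqref{Eq:ND} holds, and
Corollary~\ref{Cor:S} gives $Y:=-\gL(\bar W,\bar\lambda)\in\NR(\bar W)$. If
$\rank\bar W<\kappa$, then $\bar W+sxx^\top\in D$ for all $s\ge0$ and
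$x\in\R^n$, so $Y\preceq0$. Together with $Y\bar W=0$, these are the
Karush--Kuhn--Tucker conditions of the convex problem.
\end{proof}

The independence assumption holds at all feasible points of the constraints
$W_{ii}=1$, $i=1,\dots,n$. An analogous certificate is known for second-order
critical points of the Burer--Monteiro factorization \cite{BVB}. Here it is
obtained from first derivatives alone.

\subsection{Semialgebraic Sets}

The basic version of the method suffices for almost all right-hand sides. The
proof is the usual transversality argument, used for MPCCs in \cite{SS}.

\begin{proposition}
Let $C$ and $D$ be semialgebraic, and let $G$ be of class $C^\infty$. For almost
every $b\in\Y$, the following holds simultaneously for all objectives $f$: each
feasible accumulation point of Algorithm~\ref{Alg:ALM}, applied with $G-b$ in
place of $G$, is S-stationary.
\end{proposition}

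\begin{proof}
Take finite Whitney stratifications of $D$ and $C$ into smooth manifolds.
Limiting normals at a point are orthogonal to the stratum containing it
\cite[Proposition~4]{BDLS}. By Sard's theorem, almost every $b$ is a regular
value of $(w,y)\mapsto G(w)-y$ on $M\times M'$ for all strata $M$ of $D$ and
$M'$ of $C$. If $w\in M$ and $y:=G(w)-b\in M'$, this means
$G'(w)\T_M(w)+\T_{M'}(y)=\Y$. Any $\lambda$ satisfying the premise of
\eqref{Eq:ND} is orthogonal to this sum. So all feasible points are
nondegenerate, and Corollary~\ref{Cor:S} applies.
\end{proof}

\section{Examples and Limitations}\label{Sec:Examples}

\subsection{The Roles of Probing and of the Constraint Qualification}

Without Step~3, Corollary~\ref{Cor:S} is false. Counterexamples of this kind are
given in \cite{BM}. The following one works for every choice of the safeguarded
multipliers.

\begin{example}\label{Ex:Fail}
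Let $w=(s,x,y,z)\in\R^4$, $D:=\{w\mid y,z\ge0,\ yz=0\}$, $G(w):=x-z$,
$C:=\{0\}$, and
\[
  f(w):=\tfrac16s^6+\tfrac12\bigl(x^2+z^2+(y-s^2)^2\bigr)-(1+s)x.
\]
The origin is nondegenerate. It is not B-stationary, since $(0,1,0,1)$ is a
feasible descent direction. Given $\rho$ and $u$, let $w$ minimize
$\mathcal L_\rho(\cdot,u)$ on the hyperplane $z=0$. Then $y=s^2$ and
$x=(1-u+s)/(1+\rho)$, while $s$ minimizes
$\frac16s^6-(1-u+s)^2/(2+2\rho)$. It follows that $s\ne0$, $(1-u)s\ge0$, and
$(1+\rho)s^5=1-u+s$. Hence
\[
  x=s^5,\qquad(1+\rho)s^4\ge1.
\]
As $y>0$, the point $w$ is a local minimizer of $\mathcal L_\rho(\cdot,u)$ on
$D$, and thus B-stationary for this subproblem. Use these points as iterates of
\cite[Algorithm~4.1]{JKMW}. Then $|G(w^{k+1})|\ge(1+\rho_k)^{-5/4}$, so the
update rule forces $\rho_k\to\infty$. Since $\{u^k\}$ is bounded, the equation
for $s$ shows $w^k\to0$.
\end{example}

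Next, AM-regularity cannot replace \PL{} in Theorem~\ref{Thm:Main}(c) or
Corollary~\ref{Cor:S}, whichever method is used.

\begin{example}
Let $\W=\Y=\R$, $D:=\{0,1,\frac12,\frac13,\dots\}$, $f(w):=\frac12(w-1)^2$,
$G(w):=w^2$, and $C:=\{0\}$. The only feasible point is $\bw=0$. It is
AM-regular because $\ND(0)=\R$, and \eqref{Eq:U} holds because $G'(0)=0$. But
$\T_D(0)=\R_+$ and $\gL(0,\mu)=-1$ for all $\mu$. So $\bw$ is not S-stationary,
and \eqref{Eq:Sign} fails for $q=1$.
\end{example}

\subsection{A Lower Bound for General Sets}

Corollary~\ref{Cor:B} relies on an exhaustive search. A resisting-oracle
argument in the style of \cite{NY} shows that an exponential search is needed
already for one linear constraint under GMFCQ.

\begin{proposition}\label{Prop:Lower}
Let $w=(a,b,x)\in\R\times\R\times\R^n$, $f(w):=\frac12\norm{w-(0,1,0)}^2$,
$G(w):=a$, and $C:=\{0\}$. For every deterministic method which accesses $D$
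only through a projection oracle, there are a closed set $D$ and such an oracle
with the following properties. GMFCQ holds at all feasible points, there is
exactly one B-stationary point, and its distance to each of the first $2^n-1$
answers of the oracle exceeds $1/30$.
\end{proposition}

\begin{proof}
Let $\alpha:=1/20$ and $H:=\{w\mid a=0\}$. For a unit vector $e\in H$, put
\[
  D_0:=\{w\mid|a|\ge\norm w\sin\alpha\},\quad
  K_e:=\{w\mid\ip we\ge\norm w\cos\alpha\},\quad D_e:=D_0\cup K_e.
\]
The only regular normal to $D_e$ at the origin is zero. At any other point, a
regular normal $\xi$ is normal to one of three convex circular cones away from
its apex, so its $a$-component has modulus at most $\norm\xi\cos\alpha$.
Limiting normals inherit this bound, which proves GMFCQ.

By comparison of volumes, a maximal $\frac12$-separated subset $X$ of the unit
ball of $\R^n$ has at least $2^n$ elements. We use the unit vectors $e$
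proportional to $(0,1,x)$ with $x\in X$. By Lagrange's identity, the sine of the
angle between two of them is at least $\norm{x-x'}/2\ge1/4$. Hence this angle
exceeds $4\alpha$.

Every $q$ satisfies $\dist(q,D_0)\le\norm q\sin\alpha$. If $q\ne0$ makes an
angle larger than $2\alpha$ with $e$, then $\dist(q,K_e)>\norm q\sin\alpha$,
and so $\Pi_{D_e}(q)=\Pi_{D_0}(q)$. For a given $q$, this equality thus fails
for at most one of our vectors $e$. Run the method on $D_0$. For some $e$, the
first $2^n-1$ answers are also valid for $D:=D_e$, and they all lie in $D_0$.

For this $D$, the feasible set is the convex cone $K_e\cap H$. The only
B-stationary point is therefore the projection $w^*$ of $(0,1,0)$ onto this
cone. By \eqref{Eq:Cone}, $\norm{w^*}\ge\ip{(0,1,0)}e\ge1/\sqrt2$. Hence
$\dist(w^*,D_0)=\norm{w^*}\sin\alpha>1/30$.
\end{proof}

\section{Concluding Remarks}\label{Sec:Final}

Probing strengthens the guarantee of the augmented Lagrangian method from M- to
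S- or B-stationarity, without structural information on $D$ beyond its
projection. The results are asymptotic. In contrast to \cite{NL}, they give no
certificate of B-stationarity after finitely many steps, and as in \cite{JKMW},
they concern feasible accumulation points. We have neither bounded the total
number of gradient steps nor tested the method numerically, and the exponents in
Algorithm~\ref{Alg:Probe} were chosen to keep the proof short. It would be
useful to select $r$ and $N$ adaptively, and to build new test vectors from the
multipliers encountered in unsuccessful probes.

\appendix
\section{Proofs}\label{Sec:Proofs}

\begin{proof}[Proof of Proposition~\ref{Prop:Probe}]
All limits and Landau symbols refer to the given sequence of calls, whose index
we suppress. Since $G(\bw)\in C$, $w=\bw+o(t)$, and $\sigma=o(t)$, we have
\begin{equation}\label{Eq:Start}
\begin{gathered}
  p=tG'(\bw)d+o(t),\\
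  \Phi_0(x^0)=f(x^0)+r\psi_\sigma(G(w))=f(\bw)+t\ip{\nabla f(\bw)}d+o(t).
\end{gathered}
\end{equation}

\emph{Step 1: the balance along the homotopy.}
For $j=0,\dots,N-1$, put
\[
  g^j:=\frac{x^{j+1}-x^j}t,\qquad y^j:=G(x^{j+1})-(1-j/N)\,p,\qquad
  \mu^j:=r\nabla\psi_\sigma(y^j).
\]
Then $\norm{\mu^j}\le r$. The formula for $\nabla\psi_\sigma$ and the definition
of $\Sol$ give
\begin{equation}\label{Eq:Stage}
  \mu^j\in\NC(P_C(y^j)),\qquad
  \dist\bigl(0,\gL(x^{j+1},\mu^j)+g^j+\ND(x^{j+1})\bigr)\le\varepsilon.
\end{equation}
Using \eqref{Eq:Smooth} with $y:=y^j$ and $h:=p/N$, and then the descent
condition in $\Sol$, we find
\begin{align*}
  \Phi_{j+1}(x^{j+1})
  &\le\Phi_j(x^{j+1})+\frac{\ip{\mu^j}p}N+\frac{r\norm p^2}{2\sigma N^2}\\
  &\le\Phi_j(x^j)-\frac t2\norm{g^j}^2+\frac{\ip{\mu^j}p}N
    +\frac{r\norm p^2}{2\sigma N^2}+\varepsilon.
\end{align*}
Summed over $j$, the last two terms contribute $O(N^{-5/2})=o(t)$. With
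\eqref{Eq:Start}, this yields
\begin{equation}\label{Eq:Balance}
  \Phi_N(x^N)\le f(\bw)+t\ip{\nabla f(\bw)}d+\frac tN\sum_{j=0}^{N-1}a_j+o(t),
\end{equation}
where
\[
  a_j:=\ip{\mu^j}{p/t}-\frac N2\norm{g^j}^2.
\]

\emph{Step 2: the homotopy stays near $\bw$.}
The numbers $\ip{\mu^j}{p/t}$ are uniformly bounded, and
$\Phi_N(x^N)\ge\inf_Df>-\infty$. Hence \eqref{Eq:Balance} implies
$t\sum_j\norm{g^j}^2=O(1)$. By the Cauchy--Schwarz inequality,
\[
  \sum_j\norm{x^{j+1}-x^j}=t\sum_j\norm{g^j}
  \le(Nt)^{1/2}\Bigl(t\sum_j\norm{g^j}^2\Bigr)^{1/2}=O(N^{-1/2}).
\]
Moreover, \eqref{Eq:Balance} gives $\Phi_N(x^N)\le f(\bw)+O(t)$. Since $f$ is
locally Lipschitz continuous, we conclude that
\begin{equation}\label{Eq:Local}
  \max_{0\le j\le N}\norm{x^j-\bw}=O(N^{-1/2}),\qquad
  0\le\Phi_N(x^N)-f(x^N)=O(N^{-1/2}).
\end{equation}
In particular, $P_C(y^j)\to G(\bw)$ uniformly in $j$.

\emph{Step 3: the cost of the homotopy.}
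In each call, let $i$ be an index maximizing $a_j$. We claim that
\begin{equation}\label{Eq:Cost}
  \limsup a_i\le
  \sup\bigl\{\ip\mu{G'(\bw)d}\bigm|\mu\in\Lambda(\bw),\ \norm\mu\le r\bigr\}.
\end{equation}
The numbers $a_i$ are bounded from above, so we may assume that the left-hand
side is finite. Pass to a subsequence along which $a_i$ tends to this value and
$\mu^i$ tends to some $\mu$. Along it, $N\norm{g^i}^2$ is bounded, so $g^i\to0$.
In view of \eqref{Eq:Local}, the limit in \eqref{Eq:Stage} gives
$\mu\in\Lambda(\bw)$. Furthermore, $\norm\mu\le r$ and
$a_i\le\ip{\mu^i}{p/t}\to\ip\mu{G'(\bw)d}$. This proves \eqref{Eq:Cost}.

Since $0\le\psi_{\sigma'}\le\psi_\sigma$, the output $v$ satisfies
\begin{equation}\label{Eq:Last}
  f(v)+\frac\gamma2\norm{v-x^N}^2\le\Phi_N(x^N)+\varepsilon.
\end{equation}
Combining \eqref{Eq:Balance}, \eqref{Eq:Cost}, and \eqref{Eq:Last}, we obtain
\eqref{Eq:Probe}.

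\emph{Step 4: the output is nearly feasible.}
The right-hand side of \eqref{Eq:Last} is bounded, $f(v)\ge\inf_Df$, and
$\gamma\to\infty$. Thus $v-x^N\to0$, and so $v\to\bw$. Put $g:=\gamma(v-x^N)$.
We subtract $f(v)$ in \eqref{Eq:Last}, multiply by $\gamma=N^{1/4}$, and use
\eqref{Eq:Local} and the mean value theorem to get
\[
  \tfrac12\norm g^2\le\gamma\bigl(f(x^N)-f(v)\bigr)+O(N^{-1/4})
  \le\bigl(\norm{\nabla f(\bw)}+o(1)\bigr)\norm g+o(1).
\]
Therefore $\limsup\norm g\le2\norm{\nabla f(\bw)}$. The vector
$\hat\mu:=r\nabla\psi_{\sigma'}(G(v))$ is a nonnegative multiple of
$G(v)-P_C(G(v))$ and satisfies
\[
  \dist\bigl(0,\nabla f(v)+g+G'(v)^*\hat\mu+\ND(v)\bigr)\le\varepsilon.
\]
By \PL,
\[
  \limsup\norm{\hat\mu}\le3\nu\norm{\nabla f(\bw)}<\tfrac35r<r/\sqrt2.
\]
On the other hand,
$\norm{\hat\mu}^2=r^2d_C^2(G(v))/\bigl(d_C^2(G(v))+(\sigma')^2\bigr)$. Hence
$d_C(G(v))\le\sigma'\le\tau$ in all but finitely many calls.
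\end{proof}

\end{document}
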